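\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ba{{\mathbb A}}
\newcommand\bc{{\mathbb C}}
\newcommand\bh{{\mathbb H}}
\newcommand\bq{{\mathbb Q}}
\newcommand\br{{\mathbb R}}
\newcommand\mA{\mu^{{\mathbb A}^1}}
\newcommand\qf[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gal}{Gal}

\title[Linking forms and $\ba^1$-Milnor numbers]
{Linking forms for plane curves and $\ba^1$-Milnor numbers of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

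\begin{document}

\begin{abstract}
We compute the $\ba^1$-Milnor number of an arbitrary plane curve singularity
over a field of characteristic zero. Up to hyperbolic planes, it depends only
on the intersection numbers of the branches and on the Galois action on them.
The quadratic forms that occur as such Milnor numbers were known up to rank $8$.
We determine them in every rank. Over a number field, a form of rank
$\mu\geq 24$ occurs if and only if all its signatures lie between $-\sqrt\mu$
and $1$. The bound $24$ is optimal, and we give the explicit answer in each
smaller rank as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero and let $f\in k[[x,y]]$ define an
isolated singularity with Milnor number $\mu$. The algebra
$k[[x,y]]/(f_x,f_y)$ carries a non degenerate quadratic form of rank $\mu$,
going back to Eisenbud and Levine \cite{EL} and Khimshiashvili \cite{Kh}.
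Kass and Wickelgren \cite{KW} identified it with the local $\ba^1$-degree of
the gradient, and called it the $\ba^1$-Milnor number $\mA(f)$. How does one
read this form from the curve $f=0$, and which forms are obtained?

Over $\br$ the first question has a classical answer: the signature is one
minus the number of real branches \cite{Kh}. Over other fields, $\mA(f)$ enters
the quadratic conductor formulas of \cite{LPS} and \cite{Az}, which concern
singularities of (weighted) homogeneous type. The second question was studied
for local degrees of arbitrary maps, up to rank $7$, by Quick, Strand and
Wilson \cite{QSW}. For $\ba^1$-Milnor numbers the best result we know is that
of Chan, Hagedorn, Louwsma and Wijaya \cite{CHLW}. They list the forms of rank
at most $8$ that come from two variables, over any field of characteristic
different from $2,3,5,7$. Their proof reduces to Newton non degenerate
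polynomials and goes through the possible Newton diagrams.

In this article we answer both questions in characteristic zero, for {\it every}
rank and with no assumption on the Newton polygon. Let $C_1,\dots,C_r$ be the
geometric branches of the curve and $\delta$ its delta invariant. The Galois
action on the branches turns the expression
$$\sum_{i<j}(C_i\cdot C_j)(b_i-b_j)^2$$
into a quadratic form $\Lambda_f$ of rank $r-1$ over $k$, which we call the
linking form. We prove that
\begin{equation}\label{main}
\mA(f)\cong(\delta-r+1)\,\bh\perp\qf{-1}\Lambda_f ,
\end{equation}
where $\bh$ is the hyperbolic plane. This refines Milnor's formula
$\mu=2\delta-r+1$.

Suppose that $k$ is a number field or a local field, and that
$$\mu\in\{9,13,16,17,20,21\}\qquad\text{or}\qquad\mu\geq24 .$$
We deduce from (\ref{main}) that a form of rank $\mu$ is the $\ba^1$-Milnor
number of a plane curve if and only if its signature at each real place lies in
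$[-\sqrt\mu,1]$. For the seventeen other ranks we give a table, valid over
every field of characteristic zero. In ranks up to $8$ it recovers the
classification of \cite{CHLW} for these fields.

\bigskip
We proceed in the following order. The linking form is defined in section 2,
and (\ref{main}) is proved in section 3. Section 4 contains the table, and
section 5 the criterion by signatures. In section 6 we return to an arbitrary
field of characteristic zero. There we describe the Milnor numbers of each rank
by finitely many families, and we show that their Witt classes are exactly the
differences between $\qf1$ and a trace form.

\section{Linking form associated with a plane curve}

\subsection{Quadratic forms and residues}

Throughout, $k$ has characteristic zero and $G=\Gal(\bar k/k)$. Our reference
for quadratic forms is \cite{Lam}. We write $\cong$ for isometry and $\sim$ for
equality in the Witt ring $W(k)$. A non degenerate form is determined by its
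rank and its Witt class. For an \'etale $k$-algebra $A$ and $\gamma\in A^*$, we
denote by $\Tr_A\qf\gamma$ the form $z\mapsto\Tr_{A/k}(\gamma z^2)$. The
{\it trace form} of $A$ is $T_A=\Tr_A\qf1$. We write $A[\sqrt\gamma]$ for
$A[t]/(t^2-\gamma)$, also when $\gamma$ is a square.

Put $\{u,v\}=u_xv_y-u_yv_x$. If the ideal $(g_1,g_2)$ of $k[[x,y]]$ is proper
and of finite codimension, we have the Grothendieck residue
$$\Res_{g_1,g_2}\colon k[[x,y]]/(g_1,g_2)\longrightarrow k .$$
It commutes with field extensions and has the following properties, see for
instance \cite{Ku}.
\begin{enumerate}
\item[(R1)] The form $h\mapsto\Res_{g_1,g_2}(h^2)$ is non degenerate.
\item[(R2)] $\Res_{g_1,g_2}(\{g_1,g_2\})=\dim_k k[[x,y]]/(g_1,g_2)$.
\item[(R3)] If the elements $g'_i=\sum_j a_{ij}g_j$ also generate an ideal of
finite codimension, then
$\Res_{g'_1,g'_2}(h\det(a_{ij}))=\Res_{g_1,g_2}(h)$.
\end{enumerate}

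Let $f\in k[[x,y]]$ be reduced, of multiplicity $m\geq2$. We put
$$J=(f_x,f_y),\qquad Q=k[[x,y]]/J,\qquad\mu=\dim_kQ,\qquad
\eta=\Res_{f_x,f_y}.$$

\begin{definition}
The {\it $\ba^1$-Milnor number} $\mA(f)$ is the form $h\mapsto\eta(h^2)$ on
$Q$. A form is a {\it plane Milnor number} if it is isometric to $\mA(f)$ for
some $f$ as above.
\end{definition}

\begin{remark}
By (R2) the functional $\eta$ takes the value $\mu$ on the Hessian, so this is
the form studied in \cite{KW} and \cite{CHLW}. If we truncate $f$ at a high
order, its gradient is multiplied by a matrix congruent to the identity modulo
$J$. By (R3) the form is unchanged. Hence polynomials and power series give the
same plane Milnor numbers.
\end{remark}

\subsection{Branches}

Take a finite Galois extension $K$ of $k$ over which $f=f_1\cdots f_r$, with
absolutely irreducible $f_i\in K[[x,y]]$. Let $C_i$ be the branch $f_i=0$, with
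multiplicity $m_i$ and Milnor number $\mu_i$. For $i\neq j$ put
$I_{ij}=C_i\cdot C_j$. Then $I_{ij}\geq m_im_j$, with equality if and only if
the two branches are {\it transversal}, that is, have different tangents.

We recall the classical formulas \cite{CA}\cite{Mi}
\begin{equation}\label{milnor}
\mu=2\delta-r+1=\sum_i\mu_i+2\sum_{i<j}I_{ij}-r+1 .
\end{equation}
Since $f_x$ and $f_y$ have multiplicity at least $m-1$, we also have
\begin{equation}\label{bound}
(r-1)^2\leq(m-1)^2\leq\mu .
\end{equation}

The group $G$ permutes the branches and preserves the $m_i$ and the $I_{ij}$.
The \'etale algebra of this finite $G$-set is
$$B=\{b\in K^r\mid\sigma(b_i)=b_{\sigma(i)}\text{ for all }\sigma\in G
\text{ and all }i\}.$$
It contains $k$ as the constant vectors, and $B\otimes_kK=K^r$.

\subsection{Linking form}

\begin{definition}\label{linking}
The {\it linking form} of $f$ is the quadratic form on the vector space $B/k$
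given by
$$\Lambda_f(b)=\sum_{i<j}I_{ij}(b_i-b_j)^2 .$$
\end{definition}

Its values are fixed by $G$ and hence lie in $k$. It is non degenerate, because
over $K$ it is the scalar extension of a positive definite form on $\bq^r/\bq$.
The definition makes sense for any symmetric family of positive integers
$I_{ij}$ and any continuous action of $G$ on the indices that preserves it.

\begin{remark}
Over $\bc$ the $I_{ij}$ are the linking numbers of the components of the link.
The form on $\bq^r/\bq$ is then, up to sign, the Seifert form on the radical of
the intersection form. It was used by Kaenders in \cite{Ka}.
\end{remark}

\begin{lemma}\label{sign}
Let $v\colon k\to\br$ be an embedding, and let $r_v$ be the number of branches
fixed by a corresponding complex conjugation. Then $\sgn_v\Lambda_f=r_v-1$.
\end{lemma}

\begin{proof}
Let $V^\pm\subset\br^r$ be the eigenspaces of the permutation induced by the
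conjugation. They are orthogonal, and $\dim V^+-\dim V^-=r_v$. We have
$B\otimes_k\br=V^+\oplus\sqrt{-1}\,V^-$. The form is positive definite on
$V^+/\br$ and negative definite on $\sqrt{-1}\,V^-$.
\end{proof}

\noindent{\bf Example 1.}
Let $f=x(y^2-ax^{2n})$ with $a\in k^*$ and $n\geq1$. Let $C_1,C_2$ be the
branches $y=\pm\sqrt a\,x^n$ and $C_3$ the line $x=0$. Then $I_{12}=n$ and
$I_{13}=I_{23}=1$. The vectors $(0,0,1)$ and $(\sqrt a,-\sqrt a,0)$ form an
orthogonal basis of $B/k$, and $\Lambda_f\cong\qf{2,(4n+2)a}$.

\bigskip
\noindent{\bf Example 2.}
Let $f=(y^2-x^3)^2-ax^8$, which is Newton degenerate. Its branches are two
cusps with $I_{12}=8$. Hence $\delta=10$, $\mu=19$ and
$\Lambda_f\cong\qf{2a}$.

\section{Computation of the Milnor number using the linking form}

We first embed $\qf{-1}\Lambda_f$ in $Q$, and then find a totally isotropic
subspace of half the dimension in its orthogonal complement.

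\subsection{Elements attached to the branches}

We define
$$h_i=\frac{\{f,f_i\}}{f_i}=\{f/f_i,f_i\}\in K[[x,y]].$$
Multiplying $f_i$ by a unit $u$ adds to $h_i$ the element $\{f,u\}/u$ of the
Jacobian ideal. So the class of $h_i$ in $Q\otimes_kK$ depends only on $C_i$,
and $G$ permutes these classes as it permutes the branches. Moreover
$\sum_ih_i=\{f,f\}/f=0$.

\begin{lemma}\label{pairing}
For $i\neq j$ we have $\eta(h_ih_j)=I_{ij}$.
\end{lemma}

\begin{proof}
Write $f=f_if_jg$. Then
$$f_x=(f_jg)_x\,f_i+g(f_i)_x\,f_j,\qquad f_y=(f_jg)_y\,f_i+g(f_i)_y\,f_j .$$
The determinant of this system is $g\{f_jg,f_i\}=gh_i$. By (R3) and (R2),
$$\eta\big(gh_i\{f_i,f_j\}\big)=\Res_{f_i,f_j}(\{f_i,f_j\})=I_{ij}.$$
On the other hand $h_j=g\{f_i,f_j\}+f_i\{g,f_j\}$, and $f_ih_i=\{f,f_i\}$ lies
in the Jacobian ideal. Therefore $h_ih_j=gh_i\{f_i,f_j\}$ in $Q\otimes_kK$.
\end{proof}

\begin{prop}\label{embedding}
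The map $b\mapsto\sum_ib_ih_i$ is an isometry from $\qf{-1}\Lambda_f$ onto a
subspace $V$ of $Q$.
\end{prop}

\begin{proof}
For $b\in B$ the class of $\sum_ib_ih_i$ is fixed by $G$, so it lies in $Q$.
It vanishes when $b$ is constant. From $\sum_jh_j=0$ and Lemma \ref{pairing} we
get $\eta(h_i^2)=-\sum_{j\neq i}I_{ij}$. Hence
$$\eta\Big(\big(\textstyle\sum_ib_ih_i\big)^2\Big)=-\Lambda_f(b).$$
The map is injective on $B/k$ since $\Lambda_f$ is non degenerate.
\end{proof}

\subsection{The conductor}

Let $\mathfrak c\subset k[[x,y]]$ be the inverse image of the conductor of
$k[[x,y]]/(f)$ in its normalization. Its formation commutes with field
extensions, and it has codimension $\delta$ by Gorenstein's theorem.

We need its classical description by adjoints, see \cite[Chapter 4]{CA} or
\cite[9.3.E]{La}. Let $X\to\operatorname{Spec}\bar k[[x,y]]$ be an embedded
resolution of the curve by point blow-ups. Let $E$ be the reduced exceptional
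divisor and $C'$ the strict transform. The scheme $X$ is obtained by base
change from a smooth surface, and $\Theta_X$ and $\omega_X$ denote the
pull-backs of the tangent and canonical sheaves of that surface. With
$\omega=dx\wedge dy$, an element $h$ belongs to the conductor if and only if
$h\omega/f$ is a section of $\omega_X(C')$.

The next argument is modelled on the proof of Skoda's theorem by a Koszul
complex on a resolution \cite[9.6.C]{La}.

\begin{lemma}\label{isotropic}
Let $h\in\mathfrak c$, and let $h'$ be an element of $\mathfrak c$ or one of
the $h_i$. Then $hh'=0$ in $Q\otimes_kK$.
\end{lemma}

\begin{proof}
We may assume that $k=\bar k$. In both cases $h'\omega/f$ is a section of
$\omega_X(E+C')$. For $h'=h_i$ this holds because
$$\frac{h_i\,\omega}{f}=\frac{df}{f}\wedge\frac{df_i}{f_i}$$
is a logarithmic form. So $hh'\omega^{\otimes2}/f^2$ is a global section of
$\mathcal L=\omega_X^{\otimes2}(E+2C')$.

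Consider the rank two bundle $\mathcal T=\Theta_X(-\log E)(-C')$. Its sections
are tangent to $E+C'$, so we have a linear map
$$\mathcal T\longrightarrow\mathcal O_X,\qquad\theta\mapsto\theta(f)/f .$$
We check that it is surjective at each closed point $P$. Such a point lies on
$E$, and there are local coordinates $u,v$ with $f=\varepsilon u^Nv^{N'}$, where
$\varepsilon$ is a unit, $N>0$ and $u=0$ is a component of $E$. If $P\notin C'$,
then $u\partial_u$ is a section of $\mathcal T$ whose image has value $N\neq0$
at $P$. If $P\in C'$, then $C'$ is $v=0$, and $v\partial_v$ is a section of
$\mathcal T$ whose image has value $1$ at $P$.

The kernel is therefore $\det\mathcal T=\omega_X^{-1}(-E-2C')$. Tensoring with
$\mathcal L$ gives an exact sequence
$$0\longrightarrow\omega_X\longrightarrow\mathcal T\otimes\mathcal L
\longrightarrow\mathcal L\longrightarrow0 .$$
We have $H^1(X,\omega_X)=0$ by Grauert--Riemenschneider vanishing, so our
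section of $\mathcal L$ lifts to $\mathcal T\otimes\mathcal L$. On the
punctured spectrum $X\setminus E$ the lift has the form
$\theta\otimes\omega^{\otimes2}/f$, where $\theta=\alpha\partial_x+\beta\partial_y$
is regular. By normality $\alpha,\beta\in k[[x,y]]$. Its image in $\mathcal L$
is $\theta(f)\omega^{\otimes2}/f^2$, and thus $hh'=\alpha f_x+\beta f_y$.
\end{proof}

\subsection{A quadratic Milnor formula}

\begin{theorem}\label{formula}
For every reduced $f\in k[[x,y]]$ of multiplicity at least $2$ we have
$$\mA(f)\cong(\delta-r+1)\,\bh\perp\qf{-1}\Lambda_f .$$
\end{theorem}

\begin{proof}
The subspace $V$ of Proposition \ref{embedding} is non degenerate of dimension
$r-1$. Hence $Q=V\perp V^\perp$, and by (\ref{milnor}) the space $V^\perp$ is
non degenerate of dimension $2(\delta-r+1)$. By Lemma \ref{isotropic} the image
of $\mathfrak c$ in $Q$ is totally isotropic and contained in $V^\perp$. Its
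dimension is at least $\mu-\delta=\delta-r+1$. So $V^\perp$ is hyperbolic.
\end{proof}

\begin{cor}\label{necessary}
(1) If $f$ is absolutely irreducible, then $\mA(f)$ is hyperbolic.

(2) For every embedding $v\colon k\to\br$ we have
$-\sqrt\mu\leq\sgn_v\mA(f)\leq1$.
\end{cor}

\begin{proof}
In (1) we have $r=1$. In (2) the signature is $1-r_v$ by Lemma \ref{sign}, and
$0\leq r_v\leq1+\sqrt\mu$ by (\ref{bound}).
\end{proof}

\noindent{\bf Examples 1 and 2 {\rm (continued)}.}
We obtain $n\,\bh\perp\qf{-2,-(4n+2)a}$ and $9\,\bh\perp\qf{-2a}$,
respectively. For $n=2,3$ the first expression gives the forms of rank $6$ and
$8$ found in \cite{CHLW}.

\section{Milnor numbers of exceptional rank}

We call the rank $\mu$ {\it exceptional} if
$$\mu\in\{1,2,\dots,8,\ 10,\ 11,\ 12,\ 14,\ 15,\ 18,\ 19,\ 22,\ 23\}.$$
In this case $r\leq m\leq5$ by (\ref{bound}).

\subsection{Galois orbits}

\begin{lemma}\label{orbits}
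If $\mu$ is exceptional, every orbit of $G$ on the branches has at most three
elements.
\end{lemma}

\begin{proof}
Suppose there is a larger orbit. Since $m\leq5$, all branches are smooth.
If $C_1,\dots,C_4$ form an orbit, then
$$\delta=\sum_{i<j}I_{ij}=2(I_{12}+I_{13}+I_{14})+4I_{15},$$
the last term being absent when $r=4$. So $\delta$ is even. Either $r=4$,
$\mu\equiv1\pmod 4$ and $\mu\geq9$, or $r=5$, $\mu\equiv0\pmod 4$ and
$\mu\geq16$. If five branches form an orbit, their tangency classes all have
the same size. Then they are pairwise transversal and $\mu=16$, or they are all
tangent and $\mu\geq36$. None of these ranks is exceptional.
\end{proof}

\begin{lemma}\label{springer}
If $\mu$ is exceptional, there is an action of $G$ on the branches which
preserves the $m_i$ and the $I_{ij}$, has only orbits with at most two
elements, and whose linking form is isometric to $\Lambda_f$.
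\end{lemma}

\begin{proof}
Suppose that $C_1,C_2,C_3$ form an orbit. There are at most two other branches.
Some element of $G$ permutes the orbit cyclically. Its square does so too, and
fixes the other branches. It follows that every permutation of $C_1,C_2,C_3$
preserves all the $m_i$ and $I_{ij}$.

We change the action on this orbit only. The new action fixes $C_3$, and
$\sigma$ exchanges $C_1$ and $C_2$ when it acted on the orbit by an odd
permutation. The two actions agree on the old stabilizer of $C_3$, which has
index $3$. So the two linking forms become isometric over a cubic extension.
By Springer's theorem on extensions of odd degree they are isometric over $k$.
\end{proof}

\subsection{Subforms of the linking form}

For disjoint sets $S,S'$ of branches, put
$I(S,S')=\sum_{i\in S,\,j\in S'}I_{ij}$. If $S$ is a non-empty proper subset,
stable under $G$, then evaluation on its characteristic function shows that
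$\Lambda_f$ represents $I(S,S^c)$. In particular a fixed branch $C_i$ gives the
value $s_i=\sum_{j\neq i}I_{ij}$.

Similarly, a partition of the branches into three stable sets, with mutual
intersection numbers $p_1,p_2,p_3$, gives a binary subform
$$[p_1,p_2,p_3]=p_1(t_1-t_2)^2+p_2t_1^2+p_3t_2^2 .$$
It has determinant $p_1p_2+p_1p_3+p_2p_3$. A binary form is determined by its
determinant and one non-zero value, so
\begin{equation}\label{binary}
\begin{aligned}
{}[4,2,2]&\cong\qf{1,5},&\qquad[4,4,2]&\cong\qf{1,2},\\
[4,2,1]&\cong\qf{3,42},&\qquad[3,4,2]&\cong\qf{2,13}.
\end{aligned}
\end{equation}
Indeed, these forms represent $4$, $8$, $3$ and $18$, respectively.

We will also use three elementary facts on branches.
\begin{enumerate}
\item[(B1)] Three smooth branches can be numbered so that
$I_{13}=I_{23}=n\leq I_{12}$. If they form a stable set and all orbits have at
most two elements, we can moreover take $C_3$ fixed.
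\item[(B2)] Let $m_i=2$, and let $C_j$ be smooth and tangent to $C_i$. Then
either $\mu_i=2$ and $I_{ij}=3$, or $\mu_i\geq4$ and $4\leq I_{ij}\leq\mu_i+1$.
This is read from the normal form $y^2=x^{\mu_i+1}$ of $C_i$.
\item[(B3)] If $m_i=3$, then $\mu_i\geq6$.
\end{enumerate}

\subsection{The classification}

\begin{theorem}\label{table}
Let $k$ be any field of characteristic zero and $q$ a non degenerate form of
exceptional rank $\mu$. Then $q$ is a plane Milnor number if and only if
$\qf{-1}q$ is Witt equivalent to a form listed for $\mu$ in the following
table, with $a,b\in k^*$.
$$
\begin{array}{l|l|l}
\text{form}&\text{ranks }\mu&\text{family of curves}\\ \hline
0&2&y^2-x^3\\
\qf a&1,3,5,7&y^2-ax^{\mu+1}\\
\qf{2,a}&4,6,8,10,12,14,18&x(y^2-ax^{\mu-2})\\
\qf{1,a}&10,12,14&(y-x^2)(y^2-ax^{\mu-6})\\
\qf{1,a,b}&11,15,19,23&(x^2-by^2)(y^2-ax^{\mu-7})\\
\qf{3,42,a}&15,19,23&x(y-x^2)(y^2-ax^{\mu-11})\\
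\qf{2,13,a}&19&y(y^2-x^3)(x^2-ay^2)\\
\qf{2,a,b}&23&(y^2-ax^6)(y^2-bx^4)\\
\qf{1,5,a,b}&18,22&x(x^2-by^2)(y^2-ax^{\mu-14})\\
\qf{1,2,a,b}&22&y(y^2-ax^4)(x^2-by^2)
\end{array}
$$
\end{theorem}

\begin{proof}
By Theorem \ref{formula} we must determine the Witt classes of the forms
$\Lambda_f$.

We first show that all listed forms occur. Only the square class of $a$
matters, so we may take $a\neq1$. Then the curves in the last column are
reduced, and they have Milnor number $\mu$ by (\ref{milnor}). Each factor
containing a parameter consists of two branches, and exchanging these two
preserves all the $I_{ij}$. As in Example 1, this splits off orthogonal summands
$\qf{na}$ and $\qf{n'b}$, where $n,n'$ are positive integers independent of
$a,b$. What remains is the form on the vectors that are constant on each such
pair. In the rows from the third on it is, in order,
$$\qf2,\quad\qf4,\quad\qf4,\quad[4,2,1],\quad[3,4,2],\quad\qf8,\quad
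[4,2,2],\quad[4,4,2].$$
By (\ref{binary}) each family of curves produces the stated family of forms.

Conversely, let $f$ have exceptional Milnor number. By Lemma \ref{springer} we
may assume that all orbits have at most two elements. Note that
$r\equiv\mu+1\pmod2$. The lower bounds for $\mu$ below come from
(\ref{milnor}) and (\ref{bound}).

\smallskip
{\it Case $r\leq2$.} The form $\Lambda_f$ has rank $0$ or $1$. Up to Witt
equivalence, the table contains $0$ in each even rank and every $\qf a$ in each
odd rank.

\smallskip
{\it Case $r=3$.} Here $\Lambda_f$ is binary. It suffices to show that it
represents a number in the following list:
$$
\begin{array}{c|c|c|c}
\mu=4,6,8&\mu=10,12,14&\mu=18&\mu=22\\ \hline
2&2,\,4&2,\,4,\,5,\,6&2,\,3,\,4,\,5,\,6,\,8
\end{array}
$$
Indeed, $\qf{1,5}$ represents $4,5,6$ and $\qf{1,2}$ represents $2,3,8$, and if
$\varphi\cong\qf{c,c'}$ then $\qf{c,b}\sim\varphi\perp\qf{-c',b}$. We
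distinguish according to the multiplicities $(m_1,m_2,m_3)$.
\begin{itemize}
\item $(1,1,1)$. With the numbering of (B1) we have the value $s_3=2n$, and
$\mu\geq6n-2$.

\item $(1,1,2)$. Then $\mu\geq10$ and $C_3$ is fixed. If neither smooth branch
is tangent to $C_3$, then $s_3=4$.

If both are tangent to $C_3$, then $I_{12}\geq2$. By (B2), either $s_3=6$ and
$\mu\geq16$, or $s_3\geq8$ and $\mu\geq2s_3+6$. The latter forces $s_3=8$ and
$\mu=22$.

If only $C_1$ is tangent to $C_3$, all branches are fixed. We have
$s_1=I_{13}+1$, $s_2=3$ and $\mu=\mu_3+2I_{13}+4$. If $I_{13}=3$ we use
$s_1=4$. Otherwise $\mu\geq16$. For $\mu=22$ we use $s_2$, and for $\mu=18$ we
get $s_1\in\{5,6\}$ from (B2).

\item $(2,2,1)$. Then $C_3$ is fixed, $s_3\geq4$ and $\mu\geq2s_3+10$. So
$\mu\geq18$ and $s_3\in\{4,5,6\}$.

\item $(1,1,3)$. Then $\mu\geq18$ by (B3). If neither smooth branch is tangent
to $C_3$, then $s_3=6$. If only $C_1$ is tangent, then $C_2$ is fixed and
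$s_2=4$. If both were tangent we would have $\mu\geq24$.
\end{itemize}

\smallskip
{\it Case $r=4$, all branches smooth.} Now $\mu\in\{11,15,19,23\}$, so
$\delta=(\mu+3)/2$ is odd and at most $13$. Let $e=\min I_{ij}$. Since
$\delta\geq6e$, either $e=1$, or $e=2$ and $\mu=23$. The condition `$i=j$ or
$I_{ij}>e$' is an equivalence relation with at least two classes. As $\delta$
is odd, some class has more than one element, and two classes of size two
cannot be exchanged by $G$.

A class of size two is thus stable and gives the value $4e$. Then
$\Lambda_f\cong\qf{e,a,b}$.

For a class of size three we apply (B1). We have $n>e$ and
$\delta\geq3e+3n$, so $e=1$ and $n\in\{2,3\}$, and we get the subform
$[2n,2,1]$. If $n=2$, then $\mu\geq15$ and $\Lambda_f\cong\qf{3,42,a}$. If
$n=3$, then $\mu=23$ and the subform represents $8$, so
$\Lambda_f\cong\qf{2,a,b}$.

\smallskip
{\it Case $r=4$, with $m_4=2$.} Then $C_1,C_2,C_3$ are smooth and
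$\mu\in\{19,23\}$. They are not all tangent to $C_4$, since this gives
$\mu\geq29$.
\begin{itemize}
\item If none is tangent to $C_4$, we apply (B1) and find $\mu\geq6n+11$. For
$n=1$ we have the value $s_3=4$. For $n=2$ we have $\mu=23$, and the stable set
$\{C_1,C_2\}$ gives the value $8$.
\item If only $C_1$ is tangent, we have the subform $[I_{14},4,2]$ and
$\mu\geq\mu_4+2I_{14}+11$. By (B2), either $I_{14}=3$ and
$\Lambda_f\cong\qf{2,13,a}$, or $I_{14}=4$, $\mu=23$ and $s_4=8$.
\item If exactly $C_1$ and $C_2$ are tangent, then $C_3$ is fixed and $s_3=4$.
\end{itemize}
The values $4$ and $8$ give $\qf{1,a,b}$ and $\qf{2,a,b}$. For $\mu=23$ the
form $\qf{2,13,a}$ is of the second type.

\smallskip
{\it Case $r=5$.} All branches are smooth, and $\sum_{i<j}(I_{ij}-1)$ equals
$1$ if $\mu=18$ and $3$ if $\mu=22$. So the largest tangency class has two or
three elements.

If it has three, then $\mu=22$, the intersection numbers inside this class are
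$2$, and all the others are $1$. We split the class into a stable pair and a
fixed branch, and get the subform $[4,4,2]\cong\qf{1,2}$.

If it has two, each class of size two is stable, because the sum above is odd.
Hence the branches can be divided into stable sets of sizes $2,2,1$ such that
branches in different sets are transversal. This gives the subform
$[4,2,2]\cong\qf{1,5}$.
\end{proof}

\section{Milnor numbers over number fields and local fields}

In this section $k$ is a number field or a local field of characteristic zero.
A real place is a real embedding in the first case, and the identity of
$k=\br$ in the second. We use only two properties of $k$, see \cite{Lam}.
\begin{enumerate}
\item[(H1)] A form of rank at least $5$ that is indefinite at every real place
is isotropic. Hence a form of rank at least $4$ represents each element of
$k^*$ that it represents at every real place.
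\item[(H2)] There are elements of $k^*$ with prescribed signs at the real
places.
\end{enumerate}

\begin{theorem}\label{numberfields}
Let $q$ be a non degenerate form over $k$ of rank $\mu$, where
$\mu\in\{9,13,16,17,20,21\}$ or $\mu\geq24$. Then $q$ is a plane Milnor number
if and only if
$$-\sqrt\mu\leq\sgn_vq\leq1$$
for every real place $v$ of $k$.
\end{theorem}

The proof rests on one geometric and one arithmetic lemma.

\subsection{Unions of transversal blocks}

Suppose that the branches of $f$ are divided into blocks, permuted by $G$, such
that branches in different blocks are transversal. Suppose also that each block
is either one branch, or a pair of smooth branches with intersection number
$1+j$, for a fixed $j\geq0$.

Let $A$ be the \'etale algebra of the set of blocks, and let
$\mathbf m\in A$ assign to each block $S$ its multiplicity $m_S$. Let $F$ be
the factor of $A$ corresponding to the pairs, and $F[\sqrt\alpha]$ the algebra
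of the branches in these pairs.

\begin{lemma}\label{blocks}
In this situation
$$\qf1\perp\Lambda_f\cong\qf m\Tr_A\qf{\mathbf m}\perp
\Tr_F\qf{2(m+2j)\alpha}.$$
\end{lemma}

\begin{proof}
Exchanging the two branches in every pair preserves the $I_{ij}$. So the
decomposition $B=A\oplus F\sqrt\alpha$ is orthogonal. For $b\in A$ we have, summing
over unordered pairs of blocks,
$$\Lambda_f(b)=\sum_{\{S,S'\}}m_Sm_{S'}(b_S-b_{S'})^2
=m\sum_Sm_Sb_S^2-\Big(\sum_Sm_Sb_S\Big)^2 .$$
The map $b\mapsto(b,\sum_Sm_Sb_S)$ is an isomorphism from $A$ to
$A/k\oplus k$, and this gives the first summand.

An element $b\in F\sqrt\alpha$ takes opposite values $\pm c_S$ on each pair $S$
and vanishes elsewhere. The cross terms between different blocks cancel, and
$$\Lambda_f(b)=\sum_S\big(4(1+j)+2(m-2)\big)c_S^2=2(m+2j)\sum_Sc_S^2 .$$
This is the second summand.
\end{proof}

Since $k$ is infinite, every \'etale algebra of degree $n$ is the algebra of
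branches of a reduced binary form of degree $n$. We can choose this binary form
so that it avoids finitely many given tangent directions.

\subsection{Trace forms}

Call a non degenerate form {\it positive} if all its signatures are $\geq0$.
The relation between positive forms and trace forms over number fields is due
to Conner and Perlis \cite{CP} and to Epkenhans and Kr\"uskemper \cite{EK}. We
prove the version we need, since the shape of the algebras matters here.

\begin{lemma}\label{trace}
Let $\beta$ be a positive form of rank $n$.
\begin{enumerate}
\item If $n=4$, then $\beta\cong\Tr_F\qf{2,2\gamma}\cong T_{F[\sqrt\gamma]}$
for a quadratic \'etale algebra $F$ and some $\gamma\in F^*$.
\item If $n=5$ and $c\in\{1,2\}$, then $\beta\cong\qf c\perp\beta'$ with
$\beta'$ positive.
\item If $n\geq6$, then $\beta\cong\qf{2,2a}\perp\beta'$ with $a\in k^*$ and
$\beta'$ positive.
\end{enumerate}
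In particular every positive form of rank at least $4$ is a trace form.
\end{lemma}

\begin{proof}
(1) By (H1) we can write $\beta\cong\qf1\perp\varphi$. Let $D=\det\varphi$.
The form $\varphi$ is nowhere negative definite, so $\varphi\perp\qf{-1,D}$ is
isotropic by (H1). Hence $\varphi$ and $\qf{1,-D}$ represent a common
$d\in k^*$. Then $\qf{1,-D,-d}$ is isotropic, so $D$ is the norm of a unit
$\gamma$ of $F=k[\sqrt d]$.

We have $\beta\cong\qf{1,d}\perp\psi$, where $\psi$ is binary of determinant
$dD$. The form $\Tr_F\qf{2\gamma}$ has the same determinant, so it is similar
to $\psi$. After multiplying $\gamma$ by an element of $k^*$ it is isometric to
$\psi$. Finally $\Tr_F\qf2\cong\qf{1,d}$.

(2) This follows from (H1), because all signatures of $\beta$ are at least $1$.

(3) By (H2) choose $a$ positive at the places where $\sgn_v\beta\geq2$, and
negative at the other real places. By (H1) we can split off first $\qf2$ and
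then $\qf{2a}$. The complement has signature $\sgn_v\beta-2$ at the places of
the first kind and $\sgn_v\beta$ at the others.

The last assertion follows by induction, as $\qf1=T_k$ and
$\qf{2,2a}=T_{k[\sqrt a]}$.
\end{proof}

\subsection{The criterion by signatures}

\begin{proof}[Proof of Theorem \ref{numberfields}]
The condition is necessary by Corollary \ref{necessary}. Assume that it holds.
Let $R$ be the largest integer with $R\equiv\mu+1\pmod2$ and $(R-1)^2\leq\mu$.
Then $R\geq4$, and the signatures of $\qf1-q\in W(k)$ lie in $[0,R]$. By (H1)
the anisotropic form in this class has rank at most $4$ or is definite at some
real place. In both cases its rank is at most $R$. Adding hyperbolic planes, we
represent $\qf1-q$ by a positive form $\beta$ of rank exactly $R$.

By Theorem \ref{formula} it is enough to find $f$ with Milnor number $\mu$ and
$\qf1\perp\Lambda_f\cong\beta$. In each of the following cases these two
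properties follow from (\ref{milnor}) and Lemma \ref{blocks}.

\smallskip
(a) Let $R\geq6$, and write $\mu=(R-1)^2+2j$. By Lemma \ref{trace} we have
$\qf R\beta\cong T_{A'}\perp\qf{2,2a}$, with $A'$ of degree $R-2$. We take
$$f=g(x,y)\,\big(y^2-R(R+2j)a\,x^{2j+2}\big),$$
where $g$ is a binary form with algebra of branches $A'$, having no tangent in
common with the second factor.

\smallskip
(b) Let $R\in\{4,5\}$ and $\mu=(R-1)^2+4j$. By Lemma \ref{trace},
$$\qf R\beta\cong(R-4)\qf1\perp\Tr_F\qf{2,2\gamma},\qquad F=k[\sqrt d].$$
We take
$$f=x^{R-4}\,N_{F/k}\Big((y-t\sqrt d\,x)^2-R(R+2j)\gamma\,x^{2j+2}\Big).$$
Here $t\in k^*$ is chosen so that the two factors of the norm have no common
tangent, which excludes finitely many values.

\smallskip
(c) Let $R=5$ and $\mu\geq26$. By Lemma \ref{trace} we have
$\qf6\beta\cong T_{A'}\perp\qf2$, with $A'$ of degree $4$. We take
$$f=g(x,y)\,(y^2-x^{\mu-23}),$$
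where $g$ is a binary quartic with algebra of branches $A'$, not divisible by
$y$. The second factor is one branch of multiplicity $2$, and $m=6$.

\smallskip
Case (a) covers the odd $\mu\geq25$ and the even $\mu\geq36$. Case (b) covers
$9,13,17,21$ and $16,20,24,28,32$, and case (c) covers $26,30,34$.
\end{proof}

The list of ranks in the theorem cannot be enlarged, apart from $\mu=1$.

\begin{prop}
Let $k$ be a number field and let $\mu\geq2$ be exceptional. There is a form of
rank $\mu$, with all signatures in $\{-1,0\}$, which is not a plane Milnor
number.
\end{prop}

\begin{proof}
Take a finite place $\mathfrak p$, not above $2$, at which $-1,2,3,5,7,13$ are
squares. By weak approximation choose a totally negative $u\in k$ that is a non
square unit at $\mathfrak p$, and a totally positive uniformizer $\pi\in k$.
The form $\nu=\qf{1,u,\pi,u\pi}$ is anisotropic over $k_{\mathfrak p}$.

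Over $k_{\mathfrak p}$ every form in Theorem \ref{table} is Witt equivalent to
some $\qf{a,b}$ or some $\qf{1,a,b}$. The first is impossible for $\nu$. The
second is impossible for $\qf{u,\pi,u\pi}$, since it would give
$\nu\sim\qf{a,b}$. Adding hyperbolic planes to these two forms settles all
exceptional $\mu\geq3$. For $\mu=2$ we take $\qf{1,u}$.
\end{proof}

\section{Arbitrary fields}

Now $k$ is again any field of characteristic zero.

\subsection{Milnor numbers of a given rank}

An equisingularity type $\tau$ is given by the Puiseux characteristics of the
branches and by the numbers $I_{ij}$. There are finitely many types with a
given Milnor number. Let $\operatorname{Aut}(\tau)$ be the group of
permutations of the branches that preserve these data. A continuous
homomorphism $\rho\colon G\to\operatorname{Aut}(\tau)$ defines a linking form
$\Lambda_{\tau,\rho}$ as in Definition \ref{linking}.

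\begin{theorem}
A non degenerate form $q$ of rank $\mu\geq1$ is a plane Milnor number if and
only if $q\sim\qf{-1}\Lambda_{\tau,\rho}$ for some type $\tau$ with Milnor
number $\mu$ and some $\rho$.
\end{theorem}

\begin{proof}
By Theorem \ref{formula} we only have to realize each pair $(\tau,\rho)$ over
$k$. Consider the tree of infinitely near points of a curve of type $\tau$. Cut
it at a level so high that each last point is free and lies on a single branch,
which is smooth and transversal to the exceptional divisor there. This tree,
with its proximity relations, is equivalent to $\tau$ \cite[Chapter 3]{CA}. So
$G$ acts on it through $\rho$.

We place its points over $\bar k$, equivariantly and level by level, starting
from the origin. Suppose that $P$ has been placed, and let $k_P$ be the fixed
field of its stabilizer. The exceptional curve of the blow-up of $P$ is a
projective line over $k_P$. The positions of the satellite successors of $P$
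are forced. The free successors form a finite $\Gal(\bar k/k_P)$-set. As $k_P$
is infinite, this set embeds equivariantly in the line, away from the other
exceptional curves. We make this choice for one $P$ in each orbit and transport
it by $G$.

At one last point $P$ in each orbit we take a smooth germ over $k_P$,
transversal to the exceptional divisor. The images in the plane of these germs
and of their conjugates form a curve defined over $k$. It has type $\tau$, and
$G$ acts on its branches by $\rho$.
\end{proof}

\subsection{Computation on the contact tree}

Let $r\geq2$ and put $d_{ij}=I_{ij}/(m_im_j)$. By a theorem of P\l oski
\cite{Pl}, we have $d_{ij}\geq\min(d_{il},d_{lj})$ for any three distinct
branches. Let $d_1<\dots<d_s$ be the values of the $d_{ij}$, and put $d_0=0$.
For $0\leq t\leq s$, the condition `$i=j$ or $d_{ij}>d_t$' is then an
equivalence relation. Its classes are the vertices of level $t$ of a tree, the
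{\it contact tree}.

Let $A_t\subset B$ be the \'etale algebra of these vertices, so that $A_0=k$
and $A_s=B$. For a vertex $S$ of level $t$ put $m_S=\sum_{i\in S}m_i$ and, if
$t<s$,
$$c_S=d_{t+1}m_S+\sum_{j\notin S}m_jd_{ij}\qquad(i\in S).$$
This positive rational number does not depend on $i$. The $m_S$ and the $c_S$
define elements $\mathbf m_t$ and $\mathbf c_t$ of $A_t$.

\begin{prop}\label{tree}
In $W(k)$ we have
$$\Lambda_f=\sum_{t=0}^{s-1}\Big(\Tr_{A_{t+1}}\qf{\mathbf c_t\mathbf m_{t+1}}
-\Tr_{A_t}\qf{\mathbf c_t\mathbf m_t}\Big).$$
\end{prop}

\begin{proof}
Give $K^r$ the bilinear form $M(b,b')=\sum_im_ib_ib'_i$. The bilinear form of
$\Lambda_f$ is $M(\Delta b,b')$, where
$$(\Delta b)_i=\sum_{j\neq i}m_jd_{ij}(b_i-b_j).$$
For a vertex $S$ of level $t<s$, let $W_S$ be the space of vectors that are
supported on $S$, are constant on the classes of level $t+1$, and satisfy
$\sum_im_ib_i=0$. Then $K^r$ is the $M$-orthogonal sum of the constants and the
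$W_S$.

Let $b\in W_S$. If $i\notin S$, then $d_{ij}$ is independent of $j\in S$, so
$(\Delta b)_i=0$. If $i\in S$, then $d_{ij}=d_{t+1}$ for all $j\in S$ with
$b_j\neq b_i$, so $(\Delta b)_i=c_Sb_i$. Hence $\Lambda_f$ is over $K$ the
orthogonal sum of the forms $c_SM|_{W_S}$.

Adding to $W_S$ the characteristic function of $S$, of square $m_S$, we obtain
the space spanned by the characteristic functions of the successors $S'$ of
$S$. These are orthogonal, of square $m_{S'}$. All these decompositions are
compatible with $G$. We multiply by $c_S$, sum over $S$ and take invariants.
\end{proof}

\begin{theorem}
A class in $W(k)$ contains a plane Milnor number if and only if it equals
$\qf1-T_A$ for an \'etale $k$-algebra $A$.
\end{theorem}

\begin{proof}
Let $A$ be given. Multiplying $A$ by copies of $k[\sqrt{-1}]$ does not change
the Witt class of $T_A$. So we may assume that the degree $m$ of $A$ is a
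square larger than $1$. Let $f$ be a binary form with algebra of branches $A$.
Lemma \ref{blocks}, whose proof is valid over any $k$, gives
$\qf1\perp\Lambda_f\cong\qf mT_A\cong T_A$. Hence $\mA(f)\sim\qf1-T_A$.

Conversely, we must show that $\qf1\perp\Lambda_f$ is always Witt equivalent to
a trace form. This is clear for $r=1$. For $r\geq2$, Proposition \ref{tree}
shows that its class is
$$\qf{1,-\mathbf c_0m}+\sum_{t=1}^{s-1}
\Tr_{A_t}\qf{\mathbf c_{t-1}\mathbf m_t,-\mathbf c_t\mathbf m_t}
+\Tr_B\qf{\mathbf c_{s-1}\mathbf m_s}.$$
On each field factor $L$ of these algebras, the elements $\mathbf c$ and
$\mathbf m$ are positive rational numbers. So the class is a sum of terms
$\varphi\otimes T_L$, where $\varphi$ is a form over $\bq$ of signature $0$ or
$1$. Adding hyperbolic planes and applying Lemma \ref{trace} over $\bq$, we get
$\varphi\sim T_{A'}$ for an \'etale $\bq$-algebra $A'$. Then
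$\varphi\otimes T_L\sim T_{A'\otimes_\bq L}$, and a sum of trace forms is a
trace form.
\end{proof}

\end{document}
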